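\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\while}{\texttt{while}\ }
\newcommand{\Do}{\ \texttt{do}\ }
\newcommand{\Skip}{\texttt{skip}}
\newcommand{\fix}{\texttt{fix}}
\newcommand{\Fix}{\texttt{Fix}}
\renewcommand{\top}{\mathsf{T}}
\renewcommand{\bot}{\mathsf{F}}
\newcommand{\comp}{\mathbin{;}}
\newcommand{\All}{\mathsf{All}}
\newcommand{\Det}{\mathsf{Det}}
\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Which program equivalences are highly undecidable?]
{Which well structured program equivalences are highly undecidable?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldblatt and Jackson proved that propositional dynamic logic has a
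$\Pi^1_1$-hard validity problem once well-structured programs can be compared
with \texttt{skip}. We determine which programs must be compared. For every
family of well-structured programs closed under renaming, deterministic
validity is either decidable or $\Pi^1_1$-complete, according to a simple
condition on the computations that can return to their starting point. For
straight-line programs the same classification holds without determinism.
We also show that the single comparison of $a\comp b\comp b\comp a$ with
\texttt{skip} gives $\Pi^1_1$-completeness, and that no shorter word does.
For reversible atomic programs we classify every single word: the logic is
decidable precisely when the word is a power of a primitive element of the
free group.
\end{abstract}

\maketitle

\section{Introduction}
Propositional dynamic logic (\textsf{PDL}) owes its decidability to the fact
that its models can be unravelled into trees. The proposition $\fix(p)$, which
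says that $p$ can halt and can halt only where it started, obstructs this
unravelling. Goldblatt and Jackson \cite[Theorem 4.1]{GJ} showed that the cost
is as high as it could be: with $\fix$, the Boolean connectives, composition,
\texttt{while-do} and modal operators, validity is $\Pi^1_1$-hard, whether or
not atomic programs are deterministic. Their proof builds on Harel's recurring
tilings \cite{Har}. It uses four atomic programs and applies $\fix$ to six
words in them.

Later work has economised in other ways. Nakamura \cite{Nak} obtained
$\Pi^0_1$-completeness for the emptiness of deterministic while programs with a
loop operator. That problem involves no nested modalities, and two atomic
programs and one propositional variable suffice for it. Rybakov and Shkatov
\cite{RS} eliminated propositional variables from several dynamic logics.
These results leave open which uses of $\fix$ cause undecidability. That is the
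question addressed here.

Let $\Pi$ be a family of well-structured programs, closed under renaming, and
allow $\fix(p)$ only for $p\in\Pi$. Call a sequence of actions a \emph{cycle
word} of $\Pi$ if some program in $\Pi$ can perform it and then halt with its
test variables at their initial values. Theorem \ref{thm1} says that over
deterministic models the logic is $\Pi^1_1$-complete if
\begin{quote}
some cycle word has length at least three, and some cycle word contains two
different letters,
\end{quote}
and is decidable in every other case. The lower bound holds for
nondeterministic models too, and for straight-line programs so does the whole
classification. For example, the scheme $\fix(a\comp a\comp b)$ is already
highly undecidable. Each of the schemes $\fix(a\comp b)$ and
$\fix(a\comp a\comp a)$ is decidable, but together they are highly undecidable.

We then forbid renaming and allow just one proposition $\fix(w)$, where $w$ is
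a fixed word. When atomic programs are injective partial functions, the logic
is decidable if $w$ is a power of a primitive element of the free group, and is
$\Pi^1_1$-complete for all other $w$ (Theorem \ref{thm2}). The same theorem
gives a sufficient condition for hardness without injectivity. In particular,
the theorem of \cite{GJ} holds with $\fix(abba)$ alone, and no shorter word
will do. The cases that we do not settle are listed at the end of the article.

The square grid of \cite{GJ} is not directly available under these
restrictions, so we tile distorted planes inside groups instead. Tiling
problems have been transferred to groups before, notably to Baumslag--Solitar
groups \cite{AK}, surface groups \cite{ABM} and hyperbolic groups \cite{Bar}.
The last of these uses the theorem of Bonk and Kleiner \cite{BK}, as we shall.
Virtual freeness is also known to mark the boundary of decidability for the
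monadic second-order theories of Cayley graphs of groups \cite{KL} and of
special monoids \cite{NB}. Our lower bounds are for a much weaker language,
which can neither inspect the whole model nor assume that it is a Cayley graph.

\section{Program constructions}
We work with the relational semantics of \textsf{PDL}, and write $sp$ for the
set of outcomes of program $p$ at state $s$. As in \cite{GJ}, the proposition
$p\bowtie q$ holds at $s$ if $sp=sq$, the proposition $\fix(p)$ holds if
$sp=\{s\}$, and $\Fix(p)$ holds if $sp\subseteq\{s\}$. The last two are
interdefinable, so all our results apply equally to $\Fix$. We consider three
classes of models: the class $\All$ of all models, the class $\Det$ of
\emph{deterministic} models, whose atomic programs are partial functions, and
the class $\Rev$ of \emph{reversible} models, whose atomic programs are
injective partial functions.

There are countably infinitely many atomic programs, which we call
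\emph{letters}. A \emph{word} is a composite of letters, the empty word being
$\Skip$. A \emph{well-structured program} is built from words by composition,
\texttt{if-then-else} and \texttt{while-do}, with Boolean combinations of
variables as tests. A set $\Pi$ of these is \emph{symmetric} if it is invariant
under permutations of the letters and under permutations of the variables.

Each set $\Pi$ determines two languages, in both of which the instances of
$\fix$ are the propositions $\fix(p)$ with $p\in\Pi$. The larger has all the
constructions of \textsf{PDL}. The smaller has only the Boolean connectives,
modal operators, composition and \texttt{while-do}, where (as in \cite{GJ}) any
proposition may be the test of a loop. A \emph{$\Pi$-variant} is a recursive
set of propositions lying between the two. We prove lower bounds for the
smaller language and upper bounds for the larger. Both contain
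$\Skip=\while\bot\Do a$ and $\beta?=\while\neg\beta\Do(\while\top\Do a)$.
By the L\"owenheim--Skolem theorem we need only consider countable models, so
validity over each of our classes is in $\Pi^1_1$.

The first observation extends the device used in \cite{GJ} to express $[p^*]$
by a loop.

\begin{lem}\label{iterate}
Let $\chi_1,\dots,\chi_n$ be mutually exclusive and exhaustive propositions,
and let $D=\bigcup_i(\chi_i?\comp p_i)$. Put
$q_i=\while(\beta\wedge\chi_i)\Do p_i$. Then $[D^*]\beta$ is equivalent to
$[\while\beta\Do(q_1\comp\cdots\comp q_n)]\bot$.
\end{lem}
\begin{proof}
The halting computations of the loop are exactly the finite sequences of
$D$-steps in which $\beta$ holds at every state but the last, and fails at the
last. Such a sequence exists if and only if $[D^*]\beta$ fails.
\end{proof}

The second observation lets us carry out rewriting inside a model.

\begin{lem}\label{rewrite}
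Suppose that the word $u$ can be turned into $v$ in finitely many steps, the
$i$th of which inserts or deletes $w_i$ after the prefix $t_i$. Then
$\bigwedge_i[t_i]\fix(w_i)$ implies $u\bowtie v$ in every model.
\end{lem}
\begin{proof}
If $[t]\fix(w)$ holds at $s$ then $stw=st$, so $stwt'=stt'$ for every $t'$.
\end{proof}

An \emph{atom} for a well-structured program $p$ is a complete conjunction of
literals in its variables. A \emph{trace} of $p$ is a sequence
$\alpha_0a_1\alpha_1\cdots a_n\alpha_n$ of atoms and letters such that $p$, on
meeting states of types $\alpha_0,\dots,\alpha_n$ in turn, performs
$a_1,\dots,a_n$ and halts. We identify it with the program
$\alpha_0?\comp a_1\comp\cdots\comp a_n\comp\alpha_n?$. The traces of $p$ form
a regular language, and $p$ is equivalent to their union. If $n\geq1$ and
$\alpha_0=\alpha_n$, then $a_1\cdots a_n$ is a \emph{cycle word} of $p$. Let
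$W(\Pi)$ be the set of cycle words of members of $\Pi$. A nonempty word is its
own unique cycle word.

\begin{lem}\label{cycle}
Let $\Pi$ be symmetric and $w\in W(\Pi)$. Every $\Pi$-variant contains a
proposition $\phi_w$, avoiding any prescribed finite set of variables, with the
following properties.
\begin{enumerate}
\item $\phi_w$ implies $\fix(w)$ in every model.
\item In any countable deterministic model, the variables of $\phi_w$ can be
reinterpreted so that $\phi_w$ holds at every state from which $w$ labels a
simple closed path.
\end{enumerate}
\end{lem}
\begin{proof}
Let $w=a_1\cdots a_n$ come from the trace $\alpha_0a_1\cdots a_n\alpha_n$ of
$p\in\Pi$, with $\alpha_0=\alpha_n$. The proposition
\[
\fix(p)\wedge\bigwedge_{i=0}^n[a_1\cdots a_i]\alpha_i
\]
implies $\fix(w)$, because its later conjuncts make the computations of $p$
exactly the paths labelled $w$. Let $\phi_w$ be the disjunction of $n^2$ copies
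of it, in pairwise disjoint sets of new variables.

In a deterministic model a state lies on at most $n$ closed paths labelled $w$,
since its position on such a path determines the starting point. So each of
these paths meets fewer than $n^2$ others. Colour the simple ones greedily with
$n^2$ colours, so that paths that meet have different colours. Along each path
of colour $j$, interpret the $j$th set of variables according to
$\alpha_0,\dots,\alpha_n$.
\end{proof}

\section{Tilings}
A \emph{tile set} is a finite set $\mathcal T$ with binary relations $\sim_h$
and $\sim_v$ and a distinguished element $T_0$. A \emph{tiling} is a map
$\tau\colon\omega\times\omega\to\mathcal T$ with $\tau(n,i)\sim_h\tau(n+1,i)$
and $\tau(n,i)\sim_v\tau(n,i+1)$ for all $n,i$. It is \emph{recurring} if
$\tau(0,i)=T_0$ for infinitely many $i$.

\begin{itemize}
\item {\bf Tiling Fact} (Harel \cite{Har}). The existence of a recurring tiling
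is a $\Sigma^1_1$-complete problem.
\end{itemize}

Our substitute for a grid consists of rows that may be stretched or compressed
relative to one another. A \emph{wall} in a group $G$ is a family of distinct
elements $g_{i,j}$ $(i,j\in\omega)$, together with functions
$f_i\colon\omega\to\omega$, an integer $K\geq1$ and a finite set
$S\subseteq G$, such that for all $i,j$
\begin{gather}
f_i(0)=0,\qquad 0\leq f_i(j+1)-f_i(j)\leq K,\qquad
f_i(j)\geq\lfloor j/K\rfloor,\label{w1}\\
g_{i,j}^{-1}g_{i,j+1}\in S,\qquad g_{i,j}^{-1}g_{i+1,f_i(j)}\in S.\label{w2}
\end{gather}
A wall in a subgroup of $G$ is a wall in $G$, and $\Z^2$ has an obvious wall.

\begin{lem}\label{plane}
If the hyperbolic plane embeds quasi-isometrically in a finitely generated
group, then that group has a wall. Hence the fundamental group of any closed
surface of Euler characteristic at most $0$ has a wall.
\end{lem}
\begin{proof}
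In the upper half-plane take the points $(jK^{1-i},K^{-i})$, and put
$f_i(j)=Kj$. Distinct points are at distance at least $\log K$, so for large
$K$ their images $g_{i,j}$ are distinct. The pairs of points corresponding to
\eqref{w2} are at bounded distance, which gives the finite set $S$. A surface
group as described either contains $\Z^2$ or is quasi-isometric to the
hyperbolic plane.
\end{proof}

The rest of this section is needed only for Theorem \ref{thm2}. We use three
facts about groups.

\begin{itemize}
\item {\bf Group Fact 1} (Masters' form of the Magnus hierarchy; see Linton
\cite{Lin}). A finitely generated one-relator group $G$ has finitely generated
subgroups $G=G_0\geq\dots\geq G_N$ such that $G_N$ is virtually free and each
$G_i$ with $i<N$ is an HNN extension of $G_{i+1}$ with finitely generated free
associated subgroups.
\item {\bf Group Fact 2} (Bestvina and Feighn \cite{BF}; see \cite{Kap} for
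this form). An HNN extension of a hyperbolic group along quasi-isometrically
embedded subgroups is hyperbolic if, for some $n$, no nontrivial element fixes
a geodesic of length $n$ in the Bass--Serre tree pointwise.
\item {\bf Group Fact 3} (Bonk and Kleiner \cite{BK}). The hyperbolic plane
embeds quasi-isometrically in every hyperbolic group that is not virtually
free.
\end{itemize}

\begin{lem}\label{onerel}
A finitely generated one-relator group that is not virtually free has a wall.
\end{lem}
\begin{proof}
Pass to the last term of the hierarchy that is not virtually free. Thus we may
assume that $G=\langle H,t\mid t^{-1}At=B\rangle$, where $H$ is finitely
generated and virtually free, and $A,B$ are finitely generated and free. Both
$A$ and $B$ are quasi-isometrically embedded in $H$. If the condition in Group
Fact 2 holds, then Group Fact 3 and Lemma \ref{plane} give a wall.

Otherwise, for each $n$, some $z\neq1$ fixes a path of distinct vertices
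$v_0,\dots,v_n$ in the Bass--Serre tree. Each $v_i$ is a left coset of $H$, and
we give it the translate of a fixed word metric on $H$. Edge stabilisers are
free, so $z$ has infinite order and acts loxodromically on each $v_i$. Choose a
geodesic $\eta_i\colon\Z\to v_i$ running from the repelling to the attracting
fixed point of $z$. All constants below are independent of $n$, $z$ and $i$.

Write $\{v_i,v_{i+1}\}=\{xH,xtH\}$, so that $z\in xAx^{-1}$. Let
$(y_j)_{j\in\Z}$ be the axis of $z$ in the Cayley tree of the coset $xA$. Then
$(y_j)$ and $(y_jt)$ are uniform quasigeodesics in $xH$ and $xtH$ respectively,
and $z$ translates each along itself by the same amount. By the Morse lemma
they stay uniformly close to the geodesics chosen in these two cosets. There is
therefore a uniform quasi-isometry $q_i\colon\Z\to\Z$, preserving the two ends,
such that $\eta_i(j)$ is uniformly close in $G$ to $\eta_{i+1}(q_i(j))$.
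Shifting the parameters of $\eta_1,\eta_2,\dots$ in turn, we arrange that
$q_i(0)=0$.

For $j\geq0$ let $f_i(j)=\max\{q_i(0),\dots,q_i(j)\}$. An end-preserving
quasi-isometry of $\Z$ is increasing up to a bounded error, so $f_i-q_i$ is
uniformly bounded on $\omega$. Also $f_i$ is nonnegative and nondecreasing, has
bounded increments, and satisfies $f_i(j)\geq j/C-C$ for a constant $C$. So
\eqref{w1} holds for a suitable $K$. The elements
$g_{i,j}=\eta_0(0)^{-1}\eta_i(j)$ are distinct, because the $\eta_i$ are
geodesics in different cosets.

We have found the rows $0,\dots,n$ of a wall, with $g_{0,0}=1$ and with $K$ and
$S$ independent of $n$. There are only finitely many possibilities for each
$g_{i,j}$ and each $f_i(j)$, so K\"onig's lemma gives a whole wall.
\end{proof}

An element of a free group is \emph{primitive} if it belongs to a basis. The
following is well known.

\begin{lem}\label{primitive}
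If $w\neq1$ and the finitely generated group $\langle A\mid w\rangle$ is
virtually free, then $w$ is a power of a primitive element.
\end{lem}
\begin{proof}
Write $w=r^n$, where $r$ is not a proper power. Every element of finite order
is conjugate to a power of $r$ \cite[Theorem IV.5.2]{LS}, so factoring out all
such elements gives $\langle A\mid r\rangle$. This quotient is free, since a
finitely generated virtually free group is the fundamental group of a graph of
finite groups. By Whitehead's theorem \cite[Proposition II.5.10]{LS}, $r$ is
primitive.
\end{proof}

\section{Decidable cases}
We begin with short cycles, where a known logic already does what is needed.

\begin{prop}\label{short}
If all words in $W(\Pi)$ have length at most $2$, then every $\Pi$-variant is
decidable over each of $\All$, $\Det$ and $\Rev$.
\end{prop}
\begin{proof}
Satisfiability in the description logic $\mathcal{ZIQ}$ is decidable
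\cite{CEO}. This logic extends \textsf{PDL} by global axioms, converses $a^-$,
differences of letters and their converses, propositions $\mathsf{Self}(a)$
asserting an $a$-loop, and propositions ${\leq}1\,a.\beta$ asserting that at
most one $a$-successor satisfies $\beta$. It can therefore express determinism
and reversibility.

For $p\in\Pi$, let $p'$ be a regular program for the traces of $p$ with at
least three actions. Then $\fix(p)$ is equivalent to the conjunction of
$\langle p\rangle\top$, $[p']\bot$, and the propositions $\Fix(q)$ for the
finitely many traces $q$ with one or two actions. For $q=\alpha a\beta$, the
proposition $\Fix(q)$ is
\[
[q]\bot\vee\bigl(\beta\wedge\mathsf{Self}(a)\wedge{\leq}1\,a.\beta\bigr).
\]
For $q=\alpha a\beta b\gamma$, it is
\[
[q]\bot\vee\bigl(\gamma\wedge[a](\beta\Rightarrow{\leq}1\,b.\gamma)\wedge
[a\setminus b^-](\beta\Rightarrow[b]\neg\gamma)\bigr).\qedhere
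\]
\end{proof}

The remaining cases use treewidth. Our propositions translate effectively into
monadic second-order logic. Given such a sentence and a number $k$, one can
decide whether the sentence has a countable model of treewidth at most $k$
\cite{Cou}. So it suffices to show that satisfiable propositions have models,
in the relevant class, of computably bounded treewidth.

Fix a proposition, true at a state $s_0$ of a countable model $M$, and ignore
the letters and instances of $\fix$ that do not occur in it. Let
$h\colon M'\to M$ be a bounded morphism with $s_0$ in its image. If $\fix(p)$
holds at $s$ then it holds at $h(s)$. Call $h$ \emph{faithful} if the converse
is also true. In that case the usual induction shows that $M'$ satisfies the
proposition.

For a set $Z$ of states, the \emph{unravelling from $s$ pinned at $Z$} is
defined as follows. Take the finite paths that start in $Z\cup\{s\}$ and do not
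meet $Z$ after their start. An edge $e$ from the end of the path $\rho$ to a
state $t$ lifts to an edge from $\rho$ to $\rho e$ if $t\notin Z$, and to the
trivial path $t$ if $t\in Z$. Keep only the part reachable from the trivial
path $s$. The endpoint map is a bounded morphism. Each point of $Z$ has at most
one copy, all other states have at most one incoming edge, and deleting the
copies of points of $Z$ leaves a forest.

\begin{prop}\label{powers}
If every word in $W(\Pi)$ is a power of a letter, then every $\Pi$-variant is
decidable over $\Det$ and $\Rev$. If $\Pi$ consists of words, it is also
decidable over $\All$.
\end{prop}
\begin{proof}
For each state $s$ and letter $a$ we shall define a rooted graph $\Gamma(s,a)$
of $a$-edges, with a bounded morphism to the $a$-edges of $M$ sending the root
to $s$. To build $M'$, start from a copy of $s_0$. Whenever a copy of a state
$s$ does not yet belong to a graph for the letter $a$, make it the root of a
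fresh copy of $\Gamma(s,a)$. In the limit each state belongs to exactly one
graph for each letter, and the graphs are joined at single points in a
tree-like way. So a bound on their treewidth is a bound for $M'$.

If $M$ is deterministic, let $\Gamma(s,a)$ be the part of $M$ reachable from
$s$ by $a$-edges. This has treewidth at most $2$, and determinism and
reversibility pass to $M'$. Where $\fix(p)$ holds in $M$, the computation of
$p$ is empty or is a closed path with a single label. It lifts to a closed
path, so the morphism is faithful.

Now let $M$ be arbitrary, let the instances be of the form $\fix(a^n)$ with
$1\leq n\leq N$, and let $Z$ be the set of states satisfying an instance for
the letter $a$. Consider only $a$-edges. Every $z\in Z$ lies on a closed path
of length at most $N$, and every infinite path from $z$ returns to $z$. If
$z'\in Z$ is reachable from $z$, it follows that $z$ is reachable from $z'$.
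Going round the closed path at $z$ forever must then lead to $z'$. Thus at most
$N$ points of $Z$ are reachable from $z$, and the unravelling from $z$ pinned
at $Z$ has treewidth at most $N+1$. Take this as $\Gamma(z,a)$. For
$s\notin Z$, unravel from $s$ as a tree, stop each branch when it reaches a
point $z\in Z$, and attach there a fresh copy of $\Gamma(z,a)$. An $a$-path
from a copy of a point of $Z$ stays in a graph in which that point has just one
copy. So the morphism is again faithful.
\end{proof}

\begin{prop}\label{primdec}
If the word $w$ is a power of a primitive element, then every $\{w\}$-variant
is decidable over $\Rev$.
\end{prop}
\begin{proof}
Let $w=r_1^n$, where $r_1,\dots,r_k$ is a basis of the free group on the
letters in use. Write each letter $a$ as a word $u_a$ in the $r_i^{\pm1}$, and
introduce a new variable $d_a$. Any model in which the $r_i$ are permutations
gives a reversible model on putting $a=d_a?\comp u_a$. In it, $\fix(w)$ is
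equivalent to $\langle w\rangle\top\wedge\fix(r_1^n)$. Conversely, every
countable reversible model is a generated submodel of one that arises in this
way: add infinitely many states, extend the letters to permutations, and let
$d_a$ mark the original domain of $a$.

It therefore suffices to decide satisfiability over permutations $r_i$, with
converses, and with the single instance $\fix(r_1^n)$. In such a model attach a
disc to each $r_1$-cycle whose length divides $n$, and take the $1$-skeleton of
the universal cover. The covering map is faithful, and is a bounded morphism
for converses too. The cover consists of disjoint cycles joined in a tree-like
way, so has treewidth at most $2$.
\end{proof}

\begin{prop}\label{three}
If $w$ has length at most $3$, then every $\{w\}$-variant is decidable over
each of $\All$, $\Det$ and $\Rev$.
\end{prop}
\begin{proof}
By Propositions \ref{short} and \ref{powers}, only $aab$, $abb$, $abc$ and
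$aba$ remain, up to renaming. These are primitive, which settles $\Rev$. The
constructions below preserve determinism. Let $P$ be the truth set of
$\fix(w)$.

In the first three words no nonempty proper prefix is a suffix. Take as states
the paths from $s_0$ having no subpath that starts in $P$ and is labelled $w$.
An edge acts by extending the path and then deleting such a subpath if one has
appeared. The deleted subpath is closed, so the endpoint map is a bounded
morphism. When $w$ is read from a path $\rho$ ending in $P$, a deletion before
the last step would make a nonempty proper prefix of $w$ a suffix. So the only
deletion is at the last step, and it restores $\rho$. Thus the map is faithful.
Edges lead to children or to ancestors at distance at most $2$, so the
treewidth is at most $3$.

For $w=aba$, first unravel from $s_0$, pinned at $P$. Then attach a triangle to
each path $x\xrightarrow{a}y\xrightarrow{b}z\xrightarrow{a}x$ starting at a
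copy $x$ of a point of $P$, and take the universal cover. Both steps are
faithful. Write $P$ again for the truth set of $\fix(w)$; states outside $P$
have at most one incoming edge. In any triangle $za=\{x\}$, so each $b$-edge
lies on at most one triangle. Deleting the $b$-edges of triangles therefore
leaves a tree $T$.

The deleted edges of the triangles based at $x$ form a graph $L_x$ on the
neighbours of $x$ in $T$, directed from out-neighbours to in-neighbours. At
most one head $z$ is in $P$, since $z\in P$ gives $\{z\}=zaba=xba$. Every other
head is a leaf of $L_x$. So $L_x$ is a forest, and its union with the star of
$x$ in $T$ has treewidth at most $2$. The model is obtained by gluing these
graphs along the edges of $T$, so it too has treewidth at most $2$.
\end{proof}

\section{Main argument}
Let $\mathcal C$ be one of our three classes. Say that a $\Pi$-variant
\emph{captures} a group $G$ over $\mathcal C$ if there are a deterministic
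model $F\in\mathcal C$, whose states include the elements of $G$, and words
$\hat g$ $(g\in G)$, such that the following hold.
\begin{itemize}
\item[(C1)] In $F$, the word $\hat g$ takes each $h\in G$ to $hg$.
\item[(C2)] Whenever $g_1\cdots g_m=h_1\cdots h_n$ in $G$ (with $m,n\geq0$),
the smaller language for $\Pi$ contains a proposition
$\theta[g_1\cdots g_m=h_1\cdots h_n]$ that is true in $F$ at every element of
$G$, and that implies
$\hat g_1\cdots\hat g_m\bowtie\hat h_1\cdots\hat h_n$ throughout $\mathcal C$.
\end{itemize}
Suppose that $G$ is captured and has a wall, with data $g_{i,j},f_i,K,S$. Let
$\mathcal T$ be a tile set. We shall cut each row of the wall into finite
blocks and write one tile across each block. A single bit, the \emph{lag}, will
keep the blocks of adjacent rows in step.

{\bf Step 0.} A \emph{colour} $c$ consists of a right step $r(c)\in S$, an
upward step $u(c)\in S$, a number $k(c)\in\{0,\dots,K\}$, a \emph{mark}
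$m(c)\in\{0,1\}$, a lag $\ell(c)\in\{0,1\}$ and a tile $T(c)$. Choose
satisfiable, mutually exclusive and exhaustive Boolean combinations $\chi_c$ of
new variables, one for each colour. Write $\hat r(c)$ and $\hat u(c)$ for the
words assigned to $r(c)$ and $u(c)$, and put
\[
R=\bigcup_c\bigl(\chi_c?\comp\hat r(c)\bigr),\qquad
U=\bigcup_c\bigl(\chi_c?\comp\hat u(c)\bigr).
\]
By Lemma \ref{iterate}, the modal operators for $R^*$ and $U^*$ can be
expressed in the smaller language.

{\bf Step 1.} To make the steps deterministic we use the proposition $\delta$:
\[
\bigwedge_{g\in S}\bigl(\theta[gg^{-1}=1]\wedge[\hat g]\theta[g^{-1}g=1]\bigr),
\]
where $1$ is the empty product. Suppose that $\delta$ holds at $s$, let
$g\in S$, and let $v$ be the word assigned to $g^{-1}$. Since
$s\hat gv=\{s\}$, there is $t\in s\hat g$ with $s\in tv$. Then
$s\hat g\subseteq tv\hat g=\{t\}$. So $\hat g$ has exactly one outcome at $s$.

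{\bf Step 2.} A \emph{patch} is a sequence of colours $(c,c',c_0,\dots,c_k)$,
with $k=k(c)$, such that
\begin{itemize}
\item[(a)] $r(c)u(c')=u(c)r(c_0)\cdots r(c_{k-1})$ in $G$;
\item[(b)] $\ell(c')=\ell(c)+m(c)-\sum_{t<k}m(c_t)$;
\item[(c)] if $m(c)=0$ then $T(c')=T(c)$;
\item[(d)] if $m(c)=1$ then $\ell(c)=0$, $T(c)\sim_hT(c')$ and
$T(c)\sim_vT(c_0)$.
\end{itemize}
Let $\lambda$ be the disjunction, over all patches, of
\[
\chi_c\wedge\langle\hat r(c)\rangle\chi_{c'}\wedge
\bigwedge_{t=0}^{k}
\langle\hat u(c)\hat r(c_0)\cdots\hat r(c_{t-1})\rangle\chi_{c_t}
\wedge\theta[\text{equation (a)}].
\]

{\bf Step 3.} Let $\mathsf{level}$, $\mathsf{mark}$ and $\mathsf{special}$ be
the disjunctions of the $\chi_c$ with $\ell(c)=0$, with $m(c)=1$, and with
$T(c)=T_0$, respectively. The proposition $\gamma$ is
\[
[U^*]\Bigl(\mathsf{level}\wedge\langle U^*\rangle\mathsf{special}\wedge
[R^*]\bigl(\delta\wedge\lambda\wedge\langle R^*\rangle\mathsf{mark}\bigr)\Bigr).
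\]
Only finitely many equations of $G$ are involved, and they do not depend on
$\mathcal T$. So $\gamma$ is computable from $\mathcal T$.

\begin{prop}\label{reduction}
The following are equivalent:
\begin{enumerate}
\item $\mathcal T$ has a recurring tiling;
\item $\gamma$ is satisfied in $F$ under some interpretation of the new
variables;
\item $\gamma$ is satisfied in some model in $\mathcal C$.
\end{enumerate}
Consequently, a variant that captures a group with a wall over $\mathcal C$ has
a $\Pi^1_1$-complete validity problem over $\mathcal C$.
\end{prop}
\begin{proof}
Let $\tau$ be a recurring tiling. In row $i$ mark the positions
$b_{i,n}=(2K)^{i+2n+1}$ for $n\in\omega$, and let $\nu_i(j)$ be the number of
marked positions less than $j$. By \eqref{w1},
\[
(2K)^{i+2n}<f_i(b_{i,n})\leq(2K)^{i+2n+2},
\]
so $\nu_{i+1}(f_i(b_{i,n}))=n=\nu_i(b_{i,n})$. As $f_i$ is nondecreasing, the
difference
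\begin{equation}\label{lag}
\nu_i(j)-\nu_{i+1}(f_i(j))
\end{equation}
is always $0$ or $1$. It is $0$ at marked positions and at $j=0$. Colour
$g_{i,j}$ with the two steps in \eqref{w2}, the number $f_i(j+1)-f_i(j)$, its
mark, the lag \eqref{lag}, and the tile $\tau(\nu_i(j),i)$. This is possible
because the $g_{i,j}$ are distinct. Colour other states arbitrarily. The
colours of $g_{i,j}$, of $g_{i,j+1}$, and of
$g_{i+1,f_i(j)},\dots,g_{i+1,f_i(j+1)}$ form a patch. By (C1) and (C2),
$\gamma$ holds at $g_{0,0}$. This proves $1\Rightarrow2$, and $2\Rightarrow3$
is immediate.

Now let $\gamma$ hold at a state $s$ of a model in $\mathcal C$. By Step 1, the
program $U^i\comp R^j$ has a unique outcome $s_{i,j}$ at $s$, and
$\delta\wedge\lambda$ holds there. Let $c_{i,j}$ be the colour of $s_{i,j}$,
and now define
\[
f_i(j)=\sum_{j'<j}k(c_{i,j'}),\qquad \nu_i(j)=\sum_{j'<j}m(c_{i,j'}).
\]
We show by induction on $j$ that $U$ takes $s_{i,j}$ to $s_{i+1,f_i(j)}$, and
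that $\ell(c_{i,j})$ equals \eqref{lag}. For $j=0$ this follows from the
definitions and $\mathsf{level}$. Assume it for $j$, and take a patch
$(c,c',c_0,\dots,c_k)$ witnessing $\lambda$ at $s_{i,j}$. Then $c=c_{i,j}$ and
$c'=c_{i,j+1}$. By induction on $t\leq k$, the word
$\hat u(c)\hat r(c_0)\cdots\hat r(c_{t-1})$ has the unique outcome
$s_{i+1,f_i(j)+t}$ at $s_{i,j}$, and this outcome has colour $c_t$. Now (a) and
(C2) show that $U$ takes $s_{i,j+1}$ to $s_{i+1,f_i(j+1)}$, and (b) gives the
required value of $\ell(c_{i,j+1})$.

Every row has infinitely many marks. So for each $n$ the set of $j$ with
$\nu_i(j)=n$ is a nonempty finite interval, whose last element alone is marked.
By (c) it carries a single tile, which we call $\tau(n,i)$. Apply (d) at its
last element $j$. The lag there is $0$, so $\nu_{i+1}(f_i(j))=n$. Hence
$\tau(n,i)\sim_h\tau(n+1,i)$ and $\tau(n,i)\sim_v\tau(n,i+1)$. Finally,
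$\tau(0,i)$ is the tile at $s_{i,0}$, and this is $T_0$ for infinitely many
$i$. The last claim follows from the Tiling Fact.
\end{proof}

It remains to find groups that can be captured. For a set $W$ of words, a
\emph{$W$-complex} is a finite connected $2$-complex with the following
properties. Its edges are directed and labelled by letters, and form a
reversible model. Each face has a base point from which its boundary is a
directed path labelled by a word in $W$. In the universal cover, these boundary
paths are simple.

\begin{lem}\label{surface}
Let $W$ be invariant under permutations of the letters. Suppose that it
contains a word of length at least $3$ and a word with two different letters.
Then there is a $W$-complex $X$ containing, as a subcomplex, a closed surface
$\Sigma$ of Euler characteristic at most $0$, such that
$\pi_1\Sigma\to\pi_1X$ is an isomorphism and every edge of $\Sigma$ is the
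first edge of some face of $X$ and the last edge of some face of $X$.
\end{lem}
\begin{proof}
First suppose that a single word $w\in W$ has both properties. We read $w$
cyclically, and build $\Sigma$ from renamed copies of it.

\emph{Case 1: the letters of $w$ can be divided into two classes so that $w$
consists of $2m\geq4$ blocks, taken alternately from the two classes.} We
reflect a polygon in its sides. Make two disjoint copies of each class of
letters. Take $2m$ vertices in cyclic order, and join the $i$th to the next by
two arcs, labelled by the two copies of the $i$th block. For each of the four
ways to choose one copy of each class, attach a face along the corresponding
arcs. Each arc lies on two faces, and the link at each of the $2m$ vertices is
a $4$-cycle. So we have a closed surface, of Euler characteristic
$2m-4m+4\leq0$.

Case 1 applies if some letter occupies two separate runs, as that letter can
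form one class. If each letter occupies one run and there are at least four
letters, it applies with the first and third letters as one class. Two cases
remain.

\emph{Case 2: a cyclic shift of $w$ is $x^pv$, where $p\geq2$ and $v$ is a
nonempty word without $x$.} Let $x'$ be a new letter. On $\Z^2$ draw edges
$(i,j)\to(i,j+1)$, labelled $x$ for even $i$ and $x'$ for odd $i$. Identify
$(i,j)$ with $(i+1,j)$ whenever $j\equiv i\pmod p$. As $p\geq2$, no point takes
part in two identifications. Consecutive lines now bound a chain of bigons,
with sides $x^p$ and $(x')^p$. Fill each bigon, and divide it into two faces by
an arc labelled $v$ from its terminal corner to its initial corner. The result
is a plane. Let $\Sigma$ be its quotient by the translations $(0,p)$ and
$(2,2)$, which is a torus.

\emph{Case 3: $w=xyz$ with three distinct letters.} Let $\Sigma$ be the torus
with one vertex, three edges $x,y,z$, and the two faces $xyz$ and $zyx$. Its
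universal cover is the triangular lattice.

In each case $\Sigma$ is a $W$-complex, and no nontrivial closed directed path
in its universal cover uses only one letter. The edges of $\Sigma$ with a given
label form disjoint paths and cycles. Prolong each of the paths at both ends by
$|w|$ edges with that label, through new vertices.

Now let $e$ be an edge of $\Sigma$, labelled $a$. Write a cyclic shift of $w$
as $x^pv$, where $x^p$ is the maximal cyclic run containing the first position
of $w$. Choose an $a$-path of length $p$ in which $e$ occupies that position.
Close it up by a new arc labelled $v$, with $x$ renamed as $a$ and the other
letters renamed as new letters, and attach a face. Its first edge is $e$, and
its boundary lifts to a simple closed path. Since $v$ neither begins nor ends
with $x$, reversibility is preserved. Do the same for the last position of $w$,
and for every $e$. The resulting complex $X$ collapses onto $\Sigma$.

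If no single word has both properties, then $W$ contains all words $xy$ with
$x\neq y$, and all words $x^n$ for some $n\geq3$. Divide a torus into embedded
$n$-gons. To do so, start from a $4\times4$ grid of squares. For $n=3$ add
diagonals, and for $n\geq4$ subdivide each edge on alternate horizontal circles
into $n-3$ edges. Give each $n$-gon its own letter and direct its boundary
anticlockwise. Each edge is thereby doubled into two opposite edges with
different labels, and we fill the digon between them to obtain $\Sigma$. To
obtain $X$, attach a second face to each digon, based at its other corner.
\end{proof}

\begin{thm}\label{thm1}
Let $\Pi$ be a symmetric set of well-structured programs, and fix any
$\Pi$-variant of \textsf{PDL}.
\begin{enumerate}
\item If $W(\Pi)$ contains a word of length at least $3$ and a word (possibly
the same one) with two different letters, then validity is $\Pi^1_1$-complete
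over each of $\All$, $\Det$ and $\Rev$.
\item Otherwise validity is decidable over $\Det$ and over $\Rev$. It is also
decidable over $\All$ if $\Pi$ consists of words, or if all words in $W(\Pi)$
have length at most $2$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (2) is Propositions \ref{short} and \ref{powers}. For (1), apply Lemma
\ref{surface} to $W(\Pi)$, choose a vertex $o$ of $\Sigma$, and let
$G=\pi_1(\Sigma,o)$. By Lemma \ref{plane} and Proposition \ref{reduction}, it
suffices to capture $G$ over $\All$ using a reversible model.

Let $F$ be the $1$-skeleton of the universal cover of $X$, and identify $G$
with the fibre over $o$. For each of the finitely many words $w$ labelling a
face of $X$, take $\phi_w$ from Lemma \ref{cycle}, with disjoint sets of
variables for different words. Interpret these variables so that $\phi_w$ holds
at the base point of every lifted face labelled $w$. Each edge of $\Sigma$ lies
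on a face of $\Sigma$, so its reverse is homotopic to a directed path. Hence
each $g\in G$ is represented by a directed loop in $\Sigma$. Let $\hat g$ be
the label of this loop. Then (C1) holds.

For (C2), consider the category of directed paths in $X$, modulo insertion and
deletion of face boundaries at their base points. An edge of $\Sigma$ begins
one face and ends one face, so in this category it has both a right and a left
inverse. It is therefore invertible, and there is an induced functor from the
fundamental groupoid of $\Sigma$. It follows that two directed loops at $o$
that are homotopic in $\Sigma$ are related by finitely many insertions and
deletions.

Apply this to the two sides of an equation in $G$. Suppose that the $i$th step
inserts or deletes a face labelled $w_i$ after a path labelled $t_i$, and let
$\theta=\bigwedge_i[t_i]\phi_{w_i}$. From any element of $G$, the word $t_i$
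leads in $F$ to the base point of a lift of that face. So $\theta$ holds there.
By Lemmas \ref{cycle} and \ref{rewrite}, $\theta$ implies the required
equivalence in every model.
\end{proof}

We turn to a single instance of $\fix$. For a nonempty word $w$ whose set of
letters is $A$, let $M_w$ be the monoid presented by $\langle A\mid w=1\rangle$.
By a theorem of Adian \cite{Adi}, its group of units is a finitely generated
one-relator group.

\begin{thm}\label{thm2}
Let $w$ be a nonempty word, and fix any $\{w\}$-variant of \textsf{PDL}.
\begin{enumerate}
\item Over $\Rev$, validity is decidable if $w$ is a power of a primitive
element of the free group on $A$, and is $\Pi^1_1$-complete otherwise.
\item If the group of units of $M_w$ is not virtually free, then validity is
$\Pi^1_1$-complete over $\All$ and over $\Det$.
\end{enumerate}
\end{thm}
\begin{proof}
The decidable case is Proposition \ref{primdec}. If $w$ is not a power of a
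primitive element, then the group $G=\langle A\mid w\rangle$ has a wall, by
Lemmas \ref{primitive} and \ref{onerel}. Let $F$ be its Cayley graph. As a
monoid, $G$ is presented by the relations $vu=1$ for all factorisations $w=uv$,
because these make every letter invertible. In a reversible model,
$\langle v\rangle\fix(uv)$ implies $\fix(vu)$: if $sv=\{t\}$ and $tuv=\{t\}$,
then $tu=\{s\}$ by injectivity. The propositions $\langle v\rangle\fix(uv)$
hold throughout $F$. So Lemma \ref{rewrite} shows that $G$ is captured over
$\Rev$, with $\hat g$ any word representing $g$.

For (2), let $G$ be the group of units and $F$ the right Cayley graph of $M_w$.
This is a deterministic model in which $\fix(w)$ holds everywhere. Words that
are equal in $M_w$ are related by insertions and deletions of $w$, so Lemma
\ref{rewrite} shows that $G$ is captured over $\All$ and over $\Det$. It has a
wall by Lemma \ref{onerel}. In both parts Proposition \ref{reduction} completes
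the proof.
\end{proof}

Whitehead's algorithm decides which alternative of Theorem \ref{thm2}(1)
applies to a given word. The shortest hard word can be identified in all three
classes.

\begin{cor}\label{abba}
With two letters and the single instance $\fix(abba)$, validity is
$\Pi^1_1$-complete over each of $\All$, $\Det$ and $\Rev$. With a single
instance $\fix(w)$ for any shorter word $w$, it is decidable over each of them.
\end{cor}
\begin{proof}
In $M_{abba}$ the letter $a$ has a left and a right inverse. So $a$ is a unit,
and hence so are $b^2$ and $b$. Thus $M_{abba}$ is the Klein bottle group
$\langle a,b\mid a^2b^2\rangle$, which contains $\Z^2$. Its Cayley graph is
reversible, and the proof of Theorem \ref{thm2}(2) captures it over $\All$.
Now use Propositions \ref{reduction} and \ref{three}.
\end{proof}

Variables can be removed as well, by the familiar method of coding them in
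finite attachments to the model (compare \cite{RS}). In the second part below
the argument of $\fix$ is allowed modal tests.

\begin{cor}\label{few}
Validity is $\Pi^1_1$-complete for variable-free propositions with one fixed
instance of $\fix$ and
\begin{enumerate}
\item two letters, over each of $\All$, $\Det$ and $\Rev$; or
\item one letter, over $\All$.
\end{enumerate}
With one deterministic letter, validity is decidable even with unrestricted use
of $\fix$.
\end{cor}
\begin{proof}
Let $\gamma$ be the proposition constructed for $abba$, with variables
$p_1,\dots,p_N$. A model of any substitution instance of $\gamma$ yields a
model of $\gamma$ in $\All$, and so a recurring tiling. Conversely, a recurring
tiling makes $\gamma$ satisfiable in the Cayley graph $F$. It suffices to give
substitutions under which a modification of $F$ behaves, on the original
states, just as $F$ does.

For (1), substitute $aa$ for $a$, $bb$ for $b$, and $\langle ab^ia\rangle\top$
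for $p_i$. Divide each edge of $F$ into two edges with the same label. From the
midpoint of the $a$-edge leaving $s$, start a new $b$-path of length $N$. Give
the state $i$ steps along it a new $a$-successor precisely when $p_i$ holds at
$s$. The model is reversible, and the instance used is $\fix(a^2b^4a^2)$.

For (2), use the letter $c$, and put
$h_i=\langle c^i\rangle\top\wedge[c^{i+1}]\bot$ and
$e_i=\langle c\rangle h_0\wedge\langle c\rangle h_i$. Substitute
$c\comp e_2?\comp c\comp e_1?$ for $a$, $c\comp e_3?\comp c\comp e_1?$ for $b$,
and $e_{i+3}$ for $p_i$. Divide each edge of $F$ into two $c$-edges. We want
$e_1$ to hold at the original states, $e_2$ and $e_3$ at the midpoints of
$a$-edges and $b$-edges respectively, and $e_{i+3}$ where $p_i$ held. To make
$e_j$ true at a state, attach new paths of lengths $1$ and $j+1$ leaving it.
Original states and midpoints lie on infinite paths, so satisfy no $h_j$. The
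new states have at most one successor, so satisfy no $e_j$ with $j\geq1$. Hence
each $e_j$ holds exactly where intended.

Finally, with one deterministic letter the part of a model reachable from any
state has treewidth at most $2$.
\end{proof}

Three questions are not settled by these results. Over $\All$, Theorem
\ref{thm1} omits programs with tests whose cycle words are all powers of
letters and include one of length at least three. Cycle words alone cannot
decide this case: the proof of Corollary \ref{few}(2), with variables in place
of the $e_i$, gives a hard example, whereas Proposition \ref{powers} gives
decidable ones with the same cycle words. Next, we do not know whether the
converse of Theorem \ref{thm2}(2) holds in general. Lastly, we do not know
whether every finite set of words, with no symmetry assumed, yields a logic
that is either decidable or $\Pi^1_1$-complete.

\end{document}
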